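\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\newcommand{\hk}{\hat\kappa}
\newcommand{\hg}{\hat\gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SLE}{SLE}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{SLE duality by hitting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dub\'edat's identities, which describe boundary arcs of chordal $\SLE_\kappa$, $\kappa>4$, as $\SLE_{16/\kappa}(\underline\rho)$ curves. Applied at the hitting times of a test set, the local commutation relation shows directly that the two curves hit this set with the same probability. Neither a coupling of the complete curves nor the Gaussian free field is needed.
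\end{abstract}

\section{Introduction}

Chordal $\SLE_\kappa$ is a random curve $\gamma$ growing from $0$ to $\infty$ in the upper half-plane $\H$; we refer to \cite{Lawler} for background. When $\kappa>4$ the curve touches itself and the real line, and by time $s$ it has cut off a hull $K_s$ from infinity. Duplantier predicted that the boundary of the hull is a form of $\SLE_{\hk}$, where $\hk=16/\kappa$. Exact identities of this kind were conjectured in \cite{Dub05}, and versions of them were proved by Dub\'edat \cite{Dub09} and Zhan \cite{Zdual,Zdual2}. They involve the $\SLE_{\hk}(\underline\rho)$ processes, recalled in Section 2. Our purpose is to give a simpler proof of the two main theorems of \cite{Dub09}.

Let $\tau_1$ be the hitting time of $[1,\infty)$ by $\gamma$. If $4<\kappa<8$, then $D=\gamma_{\tau_1}$ is larger than $1$, so that $1$ lies on the boundary of one component of $\H\setminus\gamma_{[0,\tau_1]}$. The boundary in $\H$ of this component is called the boundary arc straddling $1$.

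\begin{Thm}\label{T1}
Let $4<\kappa<8$. Given $D$, the boundary arc straddling $1$ has the law of an $\SLE_{\hk}(-\frac{\hk}2,\hk-4,\hk-2)$ from $D$ to $\infty$ with force points $0,1,D^+$, run until it hits $(0,1)$.
\end{Thm}

For $\kappa\geq8$ the curve fills the half-plane, and one looks at a different arc. Let $G<0$ be the smallest real point of $\gamma_{[0,\tau_1]}$, and $\tau_G$ the time at which $\gamma$ first reaches it. The next result is stated for $\kappa\geq 8$ in \cite{Dub09}; the proof below works for every $\kappa>4$.

\begin{Thm}\label{T2}
Let $\kappa>4$. Given $G$, the boundary of $K_{\tau_G}$ in $\H$ has the law of an $\SLE_{\hk}(\frac{\hk}2,\frac{\hk}2-2,-\frac{\hk}2,\hk-4)$ from $G$ to $\infty$ with force points $G^-,G^+,0,1$, run until it hits $(0,1)$.
\end{Thm}

In both cases the proof also shows that the $\SLE_{\hk}(\underline\rho)$ curve is continuous up to its end, and does end in $(0,1)$.

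The proofs in \cite{Dub09,Zdual,Zdual2} start from \emph{local commutation} \cite{Dub07}: disjoint initial pieces of a suitable $\SLE_\kappa(\underline\rho)$ and of its dual can be sampled in either order. Following Zhan's proof of reversibility \cite{Zrev}, they paste many local couplings together and extract a weak limit, in which one curve is the boundary of the other. This requires uniform bounds on densities and a separate study of how the curves terminate. Lawler and Yearwood \cite{LY} replace the limiting coupling by a quantitative interpolation in the case of reversibility. Miller and Sheffield \cite{MS} obtain duality by realizing both curves as functions of one Gaussian free field.

Two other approaches compare laws rather than paths. Kyt\"ol\"a and Kemppainen \cite{KK} use common local martingales, subject to an integrability assumption. Werner \cite{Werner} proposed to deduce duality from the uniqueness of generalized restriction measures, and such uniqueness theorems are now available \cite{BJ,CG,Xie}. The proof in \cite{Xie} also exchanges the order in which a hull and an SLE arc are sampled, and then solves a moment problem for conformal maps.

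Our observation is that local commutation already suffices, if it is used at the right stopping times. Let $\gamma$ be the $\SLE_\kappa$ conditioned on its endpoint and $\hg$ the dual curve. Grow $\hg$ until it hits a set $A$, and then grow $\gamma$ in the slit domain. It heads for the tip of $\hg$, so it must come close to $A$. Exchanging the order of sampling, we find that $\gamma$ is at least as likely to come close to $A$ as $\hg$ is to hit $A$. Conversely, suppose that $A$ is connected and attached to the boundary at $1$, and grow $\gamma$ until it hits $A$. Then $A$ blocks the way of $\hg$, and the same exchange gives the opposite inequality. These hitting probabilities determine the law of the boundary arc.

We have not seen this argument elsewhere, but its ingredients are not new. The weights of the two processes, and the conditioning on $D$ and $G$, are taken from \cite{Dub09}. The symmetric density of Section 3 comes from \cite{Dub07,Zrev,Zdual}. The fact that one curve must reach the tip of the other drives the proofs in \cite{Zrev,Dub09,Zdual}, and Lemma \ref{Lexit} is a variant of \cite[Theorem 3.1(i)]{Zdual}. Describing a random hull by the sets it avoids is familiar from \cite{LSW03}. We prove what we use, apart from the standard facts listed in Section 2 and the laws of $D$ and $G$.

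Section 2 collects these facts, and Section 3 derives the exchange identity. The two inequalities are proved in Section 4, and the theorems in Section 5. A lemma on the first exit of $\SLE_\kappa(\underline\rho)$ is left to Section 6.

\section{Absolute continuity}

We write the Loewner equation as $\partial_sg_s=2/(g_s-W_s)$. Hulls are closed, so $K_s$ contains the real points swallowed by time $s$. For a hull $L$, $g_L:\H\setminus L\to\H$ is the conformal map with $g_L(w)=w+o(1)$ at infinity.

By \cite{RS}, and \cite{LSW04} for $\kappa=8$, $\SLE_\kappa$ is generated by a continuous curve $\gamma$, and $g_s^{-1}$ extends continuously to $\overline\H$ with $g_s^{-1}(W_s)=\gamma_s$. If $\kappa\leq4$, the curve is simple and lies in $\H$ at positive times. If $\kappa>4$, it hits the real line on both sides of its starting point at arbitrarily small times, and $\tau_1<\infty$.

An $\SLE_\kappa(\underline\rho)$ from $p_0\in\R$, with force points $p_1,\dots,p_n\neq p_0$, is driven by
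\begin{equation}\label{SDE}
dW_s=\sqrt\kappa\,dB_s+\sum_{i=1}^n\frac{\rho_i\,ds}{W_s-g_s(p_i)},\qquad W_0=p_0.
\end{equation}
We consider it only before its \emph{lifetime} $T\leq\infty$, at which a force point is first swallowed. We count $\infty$ as one more force point, of weight $\kappa-6-\sum\rho_i$. The process is then invariant, up to time change, under M\"obius maps that send a force point to $\infty$ (\cite[Theorem 3]{SW}, \cite[Lemma 2.1]{Zdual}). In $\H\setminus L$ it is defined by transport through $g_L$.

Force points of weight at least $\frac\kappa2-2$ may also be put at $p_0^-$ and $p_0^+$. One then asks that \eqref{SDE} and $g_s(p_0^-)<W_s<g_s(p_0^+)$ hold for $0<s<T$. This process exists and is unique in law (\cite[Section 2.1]{Zdual}, \cite[Theorem 2.2]{MS}).

Give the starting point the weight $\rho_0=2$, and set
\begin{equation}\label{exps}
b_i=\frac{\rho_i(\rho_i+4-\kappa)}{4\kappa},\qquad e_{ij}=\frac{\rho_i\rho_j}{2\kappa},\qquad \lambda=\frac{3(4-\kappa)^2}{2\kappa}-1.
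\end{equation}
We say that a law $\nu$ has \emph{density} $M$ with respect to $\mu$ up to time $T$ if, for every stopping time $\sigma$, we have $d\nu=M_\sigma\,d\mu$ for events of $\mathcal F_\sigma$ contained in $\{\sigma<T\}$. Two such densities are standard. Both are local martingales for $\SLE_\kappa$ from $p_0$, and both statements follow from It\^o's formula and Girsanov's theorem.

First, by \cite[Theorem 6]{SW}, $\SLE_\kappa(\underline\rho)$ has density
\begin{equation}\label{SWm}
\prod_{i\geq1}g_s'(p_i)^{b_i}\prod_{0\leq i<j}\left|\frac{u_i-u_j}{p_i-p_j}\right|^{e_{ij}},\qquad u_0=W_s,\quad u_i=g_s(p_i),
\end{equation}
with respect to $\SLE_\kappa$, up to its lifetime. If two force points coincide, their difference quotient is read as a derivative, which amounts to adding their weights. In particular $\SLE_\kappa(\underline\rho)$ is generated by a curve on $[0,T)$, which for $\kappa\leq4$ is simple and lies in $\H$ at positive times. This remains true with force points at $p_0^\pm$: restart the process at a time $\delta>0$ and let $\delta\downarrow0$.

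Second, let $L$ be a hull with $p_0\notin L$, let $h_s=g_{K_s\cup L}\circ g_s^{-1}$, and let $S$ denote the Schwarzian derivative. By \cite[Section 5, Proposition 5.3]{LSW03}, $\SLE_\kappa$ in $\H\setminus L$ has density
\begin{equation}\label{LSWm}
Y_s=\left(\frac{h_s'(W_s)}{h_0'(p_0)}\right)^{b_0}\exp\left(\frac\lambda6\int_0^sSh_r(W_r)\,dr\right)
\end{equation}
with respect to $\SLE_\kappa$ in $\H$, until $K_s$ meets $L$. (The driving function $h_s(W_s)$ of $g_L(\gamma)$ has drift $(\frac\kappa2-3)h_s''(W_s)$, and weighting by $Y$ removes it.) Here and below, a curve in $\H\setminus L$ is parameterized by its own capacity in $\H$.

\begin{Lem}\label{Ldens}
Let $p_1,\dots,p_n$ be prime ends of $\H\setminus L$. Put $\hat h_s=g_{K_s\cup L}\circ g_L^{-1}$, $v_i=g_L(p_i)$, $u_0=h_s(W_s)$ and $u_i=\hat h_s(v_i)$ for $i\geq1$. Until $K_s$ meets $L$ or swallows a force point, $\SLE_\kappa(\underline\rho)$ in $\H\setminus L$ has density
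\begin{equation}\label{R}
Y_s\prod_{i\geq1}\hat h_s'(v_i)^{b_i}\prod_{0\leq i<j}\left|\frac{u_i-u_j}{v_i-v_j}\right|^{e_{ij}}
\end{equation}
with respect to $\SLE_\kappa$ in $\H$.
\end{Lem}

\begin{proof}
After weighting by \eqref{LSWm}, $g_L(\gamma)$ is a time-changed $\SLE_\kappa$ with Loewner maps $\hat h_s$ and driving function $u_0$. Apply \eqref{SWm} to this curve.
\end{proof}

\section{Local commutation}

\subsection{The two processes}

Fix $\kappa>4$ and one of the two tables below; the first is used for Theorem \ref{T1} and the second for Theorem \ref{T2}. A \emph{configuration} $c$ consists of real points $x,z,y^-,y,y^+$ which, together with $\infty$, are in the counterclockwise order of the table. They are either all distinct, and $c$ is called \emph{regular}, or distinct except that $y^-=y=y^+$, and $c$ is called \emph{degenerate}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
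\begin{tabular}{|c|c|c|c|c|c|c|}
\multicolumn{7}{c}{Table 1: $4<\kappa<8$}\\
\hline
&$x$&$z$&$y^-$&$y$&$y^+$&$\infty$\\
\hline
$\rho$&$2$&$\kappa-4$&$0$&$-\frac\kappa2$&$\frac\kappa2-4$&$2$\\
\hline
$\hat\rho$&$-\frac{\hk}2$&$\hk-4$&$0$&$2$&$\hk-2$&$-\frac{\hk}2$\\
\hline
\end{tabular}
\quad
\begin{tabular}{|c|c|c|c|c|c|c|}
\multicolumn{7}{c}{Table 2: $\kappa>4$}\\
\hline
&$x$&$z$&$\infty$&$y^-$&$y$&$y^+$\\
\hline
$\rho$&$2$&$\kappa-4$&$2$&$-2$&$-\frac\kappa2$&$\frac\kappa2-2$\\
\hline
$\hat\rho$&$-\frac{\hk}2$&$\hk-4$&$-\frac{\hk}2$&$\frac{\hk}2$&$2$&$\frac{\hk}2-2$\\
\hline
\end{tabular}
\end{center}

Let $\mu_c$ be the law of the $\SLE_\kappa(\underline\rho)$ curve $\gamma$ from $x$, and $\hat\mu_c$ that of the $\SLE_{\hk}(\underline{\hat\rho})$ curve $\hg$ from $y$. Objects attached to $\hg$ carry a hat. For degenerate $c$ with $x=0$ and $z=1$, $\hat\mu_c$ is the law that appears in the corresponding theorem.

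In every column $\hat\rho_i/\sqrt{\hk}=-\rho_i/\sqrt\kappa$, and also $(4-\hk)/\sqrt{\hk}=-(4-\kappa)/\sqrt\kappa$. Hence \emph{the exponents \eqref{exps} are the same for the two rows}. The only other property of the weights that we need in this section and the next is the following.

\begin{Lem}\label{Ltarget}
(i) If $c$ is regular, then $\mu_c$-a.s.\ $\gamma_s$ accumulates at $y$ as $s\uparrow T$.

(ii) For every $c$, $\hat\mu_c$-a.s.\ $\hg_t$ accumulates at some point of $[x,z]$ as $t\uparrow\hat T$.
\end{Lem}

\begin{proof}
We apply Lemma \ref{Lexit}. The partial sums of $\underline\rho$ along the two arcs from $x$ to $y$ are $(\kappa-4,\kappa-4)$ and $(2,\frac\kappa2-2)$ in Table 1, and $(\kappa-4,\kappa-2,\kappa-4)$ and $(\frac\kappa2-2)$ in Table 2. All are at least $\frac\kappa2-2$. The partial sums of $\underline{\hat\rho}$ along the two arcs from $y$ to $[x,z]$ are $(\hk-2,\frac{\hk}2-2)$ and $(0)$ in Table 1, and $(\frac{\hk}2-2)$ and $(\frac{\hk}2,0)$ in Table 2. All are at least $\frac{\hk}2-2$. If $c$ is degenerate, restart $\hg$ at a small positive time, when the configuration has become regular.
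\end{proof}

\subsection{The exchange identity}

Call $(s,t)$ \emph{admissible} if $s<T$, $t<\hat T$ and $K_s\cap\hat K_t=\varnothing$. Then $\H\setminus(K_s\cup\hat K_t)$, with $x,y$ replaced by the tips $\gamma_s,\hg_t$, defines a configuration $c_{s,t}$ through the map $g_{s,t}=g_{K_s\cup\hat K_t}$. It is regular if $c$ is regular or $t>0$.

We regard $\mu_{c_{0,t}}$ as a law on curves in $\H\setminus\hat K_t$, and $\hat\mu_{c_{s,0}}$ as a law on curves in $\H\setminus K_s$. Neither curve can touch the hull of the other without swallowing $y^-$ or $y^+$. So under either law, the growing curve is alive exactly as long as $(s,t)$ is admissible.

\begin{Prop}\label{Pexch}
For every configuration $c$, and all stopping times $\sigma$ of $\gamma$ and $\tau$ of $\hg$,
\begin{equation}\label{exch}
\int_{\{\sigma<T\}}\hat\mu_{c_{\sigma,0}}(\tau<\hat T)\,d\mu_c=\int_{\{\tau<\hat T\}}\mu_{c_{0,\tau}}(\sigma<T)\,d\hat\mu_c.
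\end{equation}
\end{Prop}

\begin{proof}
We find one function $\ell(s,t)$ of the two paths such that, on admissible times,
\begin{enumerate}
\item[(a)] for fixed $\hg_{[0,t]}$, $\mu_{c_{0,t}}$ has density $\ell(\cdot,t)$ with respect to $\mu_c$;
\item[(b)] for fixed $\gamma_{[0,s]}$, $\hat\mu_{c_{s,0}}$ has density $\ell(s,\cdot)$ with respect to $\hat\mu_c$.
\end{enumerate}
Both sides of \eqref{exch} are then equal to $\iint\ell(\sigma,\tau)\ind_{\{(\sigma,\tau)\text{ admissible}\}}\,d\mu_c\,d\hat\mu_c$.

1. \emph{Regular configurations.} Let $h_{s,t}=g_{s,t}\circ g_s^{-1}$ and $\hat h_{s,t}=g_{s,t}\circ\hat g_t^{-1}$. Let $u_i$ be the images under $g_{s,t}$ of the five finite marked points of $c_{s,t}$, so that $u_x=h_{s,t}(W_s)$ and $u_y=\hat h_{s,t}(\hat W_t)$. Put $d_x=h_{s,t}'(W_s)$, $d_y=\hat h_{s,t}'(\hat W_t)$, and $d_i=g_{s,t}'(i)$ for $i\in\{z,y^-,y^+\}$.

The Loewner equation in $t$ reads $\partial_th_{s,t}=2d_y^2/(h_{s,t}-u_y)$. By the chain rule for Schwarzian derivatives, $\partial_tSh_{s,t}(W_s)=-12\,d_x^2d_y^2/(u_x-u_y)^4$. Since $h_{s,0}$ is the identity,
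$$-\frac16\int_0^sSh_{r,t}(W_r)\,dr=m(s,t),\qquad\text{where}\quad m(s,t)=2\iint_{[0,s]\times[0,t]}\frac{d_x^2d_y^2}{(u_x-u_y)^4}.$$
The function $m$ is symmetric in the two curves, and therefore so is
$$N(s,t)=e^{-\lambda m(s,t)}\prod_id_i^{b_i}\prod_{i<j}|u_i-u_j|^{e_{ij}}.$$
By Lemma \ref{Ldens}, $\mu_{c_{0,t}}$ has density $N(\cdot,t)/N(0,t)$ with respect to $\SLE_\kappa$ from $x$, and $\hat\mu_{c_{s,0}}$ has density $N(s,\cdot)/N(s,0)$ with respect to $\SLE_{\hk}$ from $y$. Thus (a) and (b) hold with
$$\ell(s,t)=\frac{N(s,t)N(0,0)}{N(s,0)N(0,t)}.$$

2. \emph{Degenerate configurations.} Let $R(s,t)$ be the density \eqref{R} for $\gamma$, with $L=\hat K_t$, and put $\ell(s,t)=R(s,t)/R(s,0)$. Then (a) holds. As $t\downarrow0$, the difference quotients between $y^-,y,y^+$ in \eqref{R} converge to $g_s'(y)$, so $\ell(s,t)\to1$.

For $t\geq\delta>0$, define $N$ as before, taking the derivatives at $y^\pm$ in the coordinate $\hat g_\delta$. We still have $R(s,t)=N(s,t)/N(0,t)$. By the chain rule, $N$ differs from the function $N$ of the regular configuration $c_{0,\delta}$ by a factor that does not depend on $t$. So $\ell(s,t)/\ell(s,\delta)$ is the function $\ell$ of $c_{0,\delta}$. By step 1, it is a local martingale in $t\geq\delta$, and it is the density of $\hat\mu_{c_{s,\delta}}$ with respect to $\hat\mu_{c_{0,\delta}}$.

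Stopping $\ell(s,\cdot)$ when it leaves $[\frac12,2]$ and letting $\delta\downarrow0$, we see that it is a $\hat\mu_c$-local martingale from time $0$ on. The process weighted by it starts at $y$, and evolves as $\SLE_{\hk}(\underline{\hat\rho})$ in $\H\setminus K_s$ after every positive time. By uniqueness in law it is $\hat\mu_{c_{s,0}}$, which proves (b).
\end{proof}

\section{Hitting probabilities}

We say that a curve \emph{visits} $A_1,\dots,A_k$ if it is in these sets at some times $t_1\leq\dots\leq t_k$ before its lifetime. For closed sets, the smallest possible $t_k$ is a stopping time. Neighbourhoods are taken in $\overline\H$.

The case $k=1$ of the first inequality will give one half of the identity in law. Larger $k$ will give the continuity of $\hg$ at its end.

\begin{Prop}\label{Pupper}
Let $A_1,\dots,A_k\subset\overline\H$ be closed, and let $A_i'$ be a closed neighbourhood of $A_i$. If $c$ is regular or $y\notin A_1$, then
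$$\hat\mu_c(\hg\text{ visits }A_1,\dots,A_k)\leq\mu_c(\gamma\text{ visits }A_k',\dots,A_1').$$
\end{Prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\tau$ be the first time $\hg$ visits $A_1$, and $\sigma$ the first time by which $\gamma$ has visited $A_k',\dots,A_1'$. On $\{\tau<\hat T\}$ the configuration $c_{0,\tau}$ is regular. The induction hypothesis applies to it, after pulling the sets back by the continuous map $\hat g_\tau^{-1}$. Moreover, by Lemma \ref{Ltarget}(i), under $\mu_{c_{0,\tau}}$ the curve $\gamma$ accumulates at $\hg_\tau\in A_1$, so it is in $A_1'$ at times arbitrarily close to its lifetime. Hence
$$\hat\mu_{c_{0,\tau}}(\hg\text{ visits }A_2,\dots,A_k)\leq\mu_{c_{0,\tau}}(\gamma\text{ visits }A_k',\dots,A_2')=\mu_{c_{0,\tau}}(\sigma<T).$$
Integrate over $\{\tau<\hat T\}$ with respect to $\hat\mu_c$. By the strong Markov property, the left side gives the probability to be bounded. By \eqref{exch}, the right side gives at most $\mu_c(\sigma<T)$.
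\end{proof}

A \emph{test set} is a compact, path-connected subset of $\H\cup\{z\}$ that contains $z$.

\begin{Prop}\label{Plower}
If $A$ is a test set and $A'$ is a closed neighbourhood of $A$, then
$$\mu_c(\gamma\text{ visits }A)\leq\hat\mu_c(\hg\text{ visits }A').$$
\end{Prop}

\begin{proof}
Let $\sigma$ be the first time $\gamma$ visits $A$, and $\tau$ the first time $\hg$ visits $A'$. Suppose that $\sigma<T$. Then $z\notin K_\sigma$, and $A$ contains an arc $\beta$ from $z$ to $\gamma_\sigma\in\H$ that meets $\gamma_{[0,\sigma]}$ only at its end. It is a crosscut of $\H\setminus K_\sigma$. There is only one prime end at $\gamma_\sigma$: otherwise a Jordan curve in $(\H\setminus K_\sigma)\cup\{\gamma_\sigma\}$ would separate two points of the connected set $\R\cup\gamma_{[0,\sigma)}$. So $g_\sigma(\beta)$ is a crosscut of $\H$ from $g_\sigma(z)$ to $W_\sigma$.

Under $\hat\mu_{c_{\sigma,0}}$, the curve $g_\sigma(\hg)$ starts outside $[W_\sigma,g_\sigma(z)]$, and accumulates on this interval by Lemma \ref{Ltarget}(ii). It therefore meets the crosscut or accumulates at one of its ends. As $g_\sigma^{-1}$ is continuous on $\overline\H$, the curve $\hg$ comes arbitrarily close to $\beta$, and $\hat\mu_{c_{\sigma,0}}(\tau<\hat T)=1$. The left side of \eqref{exch} is thus $\mu_c(\sigma<T)$, while the right side is at most $\hat\mu_c(\tau<\hat T)$.
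\end{proof}

\section{Geometric consequences}

\subsection{Reversibility}

The method is easiest to see on Zhan's reversibility theorem \cite{Zrev}, which we do not use later. Take $\hk=\kappa\leq4$ and only two marked points $x,y$, with weights $(2,\kappa-6)$ for $\gamma$ and $(\kappa-6,2)$ for $\hg$. These are chordal $\SLE_\kappa$ from $x$ to $y$ and from $y$ to $x$. The exponents \eqref{exps} again agree, so step 1 of Proposition \ref{Pexch} gives \eqref{exch}. Each curve converges to its target \cite{RS}, so Proposition \ref{Pupper} with $k=1$ holds in both directions. Shrinking the neighbourhoods, we see that the two closed ranges meet any compact set with the same probability. Hence they have the same law.

\subsection{Duality}

We prove the two theorems together. Let $\P$ be the law of chordal $\SLE_\kappa$ from $0$ to $\infty$. Write $(E,\theta)$ for $(D,\tau_1)$ in the case of Theorem \ref{T1}, and for $(G,\tau_G)$ in the case of Theorem \ref{T2}. Let $c(y)$ be the degenerate configuration with $x=0$, $z=1$ and $y^-=y^+=y$.

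\begin{Lem}\label{Lcond}
For almost every $y$, the conditional law of $(\gamma_s)_{s<\theta}$ given $E=y$ is $\mu_{c(y)}$.
\end{Lem}

\begin{proof}
The law of $E$ is classical \cite[Chapter 6]{Lawler}. It has a density $f(y)$ proportional to $|y|^{-4/\kappa}|y-1|^{8/\kappa-2}$, on $(1,\infty)$ for $D$ and on $(-\infty,0)$ for $G$. In both cases $s<\theta$ if and only if neither $1$ nor $E$ belongs to $K_s$. By the Markov property and scaling,
$$\P(s<\theta,\,E\in dy\mid\mathcal F_s)=\ind_{\{1,y\notin K_s\}}\,f\!\left(\frac{g_s(y)-W_s}{g_s(1)-W_s}\right)\frac{g_s'(y)}{g_s(1)-W_s}\,dy.$$
Divided by $f(y)\,dy$, the right side is the density \eqref{SWm} for the weights $\kappa-4$ at $1$ and $-4$ at $y$. These are the weights of $\mu_{c(y)}$, since those of $y^-,y,y^+$ add up to $-4$ in both tables. So the two laws agree on events of $\mathcal F_s$ on which the curve is alive at time $s$, for all rational $s$, and hence are equal.
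\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Lemma \ref{Lcond}, for almost every $y$ the following holds a.s.\ under $\mu_c$, where $c=c(y)$: the curve $\gamma$ extends continuously to the compact interval $[0,T]$, ends at $y$, avoids $1$, and visits $(0,1)$. Fix such a $y$. Let $\Omega$ be the component of $\H\setminus\gamma_{[0,T]}$ that contains a half-disc around $1$. In both theorems, the arc to be identified is $\partial\Omega\cap\H$.

1. \emph{The curve $\hg$ has an endpoint.} Take two disjoint closed discs, with disjoint closed neighbourhoods. One of the discs does not contain $y$. By Proposition \ref{Pupper}, the probability that $\hg$ makes $k$ alternating visits to the discs, starting with that one, is at most the probability that $\gamma$ makes $k$ alternating visits to their neighbourhoods. This tends to $0$ as $k\to\infty$, because $\gamma$ is uniformly continuous. Using all discs with rational centres and radii, we see that $\hg$ a.s.\ has at most one finite accumulation point as $t\uparrow\hat T$. By Lemma \ref{Ltarget}(ii) it has one in $[0,1]$. Being continuous, it converges to that point, which we call $\hg_{\hat T}$.

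2. \emph{The hitting probabilities agree.} Let $A$ be a test set and $A^\eps$ its closed $\eps$-neighbourhood, with $\eps$ so small that $y\notin A^\eps$. By Propositions \ref{Plower} and \ref{Pupper},
$$\mu_c(\gamma\text{ visits }A)\leq\hat\mu_c(\hg\text{ visits }A^\eps)\leq\mu_c(\gamma\text{ visits }A^{2\eps}).$$
Let $\eps\downarrow0$. Since both closed ranges are compact and $\gamma_T\notin A$, we obtain
\begin{equation}\label{equal}
\mu_c(\gamma_{[0,T]}\cap A=\varnothing)=\hat\mu_c(\hg_{[0,\hat T]}\cap A=\varnothing).
\end{equation}

3. \emph{Identification.} Taking $A=\{1\}$ in \eqref{equal} shows that $\hg_{\hat T}\neq1$. So $\hg$ is a crosscut of $\H$ from $y$ to a point of $[0,1)$. If $\hat\Omega$ is the side of this crosscut adjacent to $1$, then $\partial\hat\Omega\cap\H=\hg_{(0,\hat T)}$.

A test set $A$ avoids $\gamma_{[0,T]}$ if and only if $A\setminus\{1\}\subset\Omega$, and likewise for $\hg$ and $\hat\Omega$. These events form a $\pi$-system, since the union of two test sets is a test set. They also determine the domain. Indeed, $\Omega$ is the union of the rational closed discs it contains. Such a disc $C\subset\H$ lies in $\Omega$ if and only if $(C\cup\pi)\setminus\{1\}\subset\Omega$ for some polygonal path $\pi$ with rational vertices joining $1$ to the centre of $C$ in $\H$. By \eqref{equal}, $\Omega$ and $\hat\Omega$ therefore have the same law.

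It follows that $\partial\Omega\cap\H$ has the law of $\hg_{(0,\hat T)}$. This is also an identity between curves, since a simple arc is determined by its range and its starting point. Finally, $\gamma$ visits $(0,1)$ and does not run along $\R$, so $\Omega$ does not contain a half-disc around every point of $(0,1)$. The same is then true of $\hat\Omega$, whence $\hg_{\hat T}\neq0$. Thus $\hat T$ is the time at which $\hg$ hits $(0,1)$.
\end{proof}

\section{First exit of $\SLE_\kappa(\underline\rho)$}

It remains to prove the lemma used in Section 3. Here $\kappa>0$ is arbitrary, and $\infty$ is counted as a force point as before.

\begin{Lem}\label{Lexit}
Consider an $\SLE_\kappa(\underline\rho)$ whose starting point and force points are distinct. Let $J$ be a force point, or a closed boundary arc between two consecutive force points that does not contain the starting point. Suppose that each of the two open arcs from the starting point to $J$ contains a force point, and that along each of them all partial sums of the weights are at least $\frac\kappa2-2$. Then a.s.\ $\gamma_s$ accumulates at some point of $J$ as $s\uparrow T$.
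\end{Lem}

\begin{proof}
Change coordinates so that the curve starts at $0$, and $J$ is either $\{\infty\}$ or a half-line with finite endpoint $q$. For small $\eps$, let $U$ be the set of $w\in\overline\H$ such that $|w|>1/\eps$ or $\dist(w,J\cap\R)<\eps$. Let $\zeta$ be the minimum of $T$ and the hitting time of $\overline U$. The curve cannot touch $J$ before $T$, so it suffices to show that $\zeta<T$ a.s.\ for every small $\eps$.

For $s<\zeta$, the hull $K_s$ avoids the connected unbounded set $U$. Hence $s$, $|W_s|$ and the $|g_s(p_i)|$ are bounded by constants. Also $|g_s(q)-W_s|$ is bounded below. Indeed, it exceeds the length of $g_s(I)$, where $I$ is the interval of length $\eps$ next to $q$ outside $J$. This length is a constant times the harmonic measure of $I$ from $\infty$ in $\H\setminus K_s$, which is at least that in $U\cap\H$.

Let $X^+_s$ and $X^-_s$ be the distances from $W_s$ to the images of the nearest force points on its right and on its left. Summation by parts over the force points on the right that are not in $J$ gives
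$$\sum_i\frac{\rho_i}{g_s(p_i)-W_s}\geq\frac{\kappa/2-2}{X^+_s}.$$
The remaining terms of the drift in \eqref{SDE} have a sum bounded in absolute value by $C/X^-_s$, for some constant $C>0$. So $X^+$ has martingale part $-\sqrt\kappa B$ and drift at least $\kappa/(2X^+)-C/X^-$. By It\^o's formula, $\log X^+$ has drift at least $-C/(X^+X^-)$. On the other hand, the Loewner equation gives
$$d\log(X^+_s+X^-_s)=\frac{2\,ds}{X^+_sX^-_s}.$$
Therefore $\log X^++\frac C2\log(X^++X^-)$ is a local submartingale on $[0,\zeta)$. It is bounded above, so it has a finite limit at $\zeta$. As $X^++X^-$ is bounded, $X^+$ a.s.\ stays away from $0$ on $[0,\zeta)$, and by symmetry so does $X^-$. Thus $\zeta$ is finite and no force point is swallowed at time $\zeta$, which means that $\zeta<T$.
\end{proof}

\end{document}
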